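# A short, elementary proof of the √(αλ) framework for adversarially robust streaming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attias, Cohen, Shechner and Stemmer proved that an oblivious tracker and a family of difference estimators yield an adversarially robust $(1\pm\alpha)$-approximation with space overhead $\tilde O(\sqrt{\alpha\lambda})$, where $\lambda$ bounds the flip number. Their proof uses eleven lemmas and four results from differential privacy. We prove the theorem at full strength with two short lemmas, and the only outside results we use are the Cauchy–Schwarz and Hoeffding inequalities. The main step shows that if copies of an estimator are consulted only through a noisy yes/no vote, then with high probability *every* copy stays correct.

## 1. The theorem

Let $F$ be a nonnegative function of streams, and write $F_t=F(u_1,\dots,u_t)$. In each round $t=1,\dots,m$, an adversary who has seen all earlier outputs chooses an update $u_t$. The algorithm then outputs an estimate of $F_t$. Space means the memory kept between updates.

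We are given two kinds of algorithms, whose guarantees hold only for inputs fixed in advance.

* A **$\sigma$-tracker.** For each fixed stream and time $t$, with probability at least $9/10$, its output at time $t$ is within $\sigma F_t$ of $F_t$.
* A **$(\gamma,\eta)$-difference estimator.** One update $u_\tau$ arrives with a mark, and $\tau$ is called the *enabling time*. For each fixed stream and times $\tau<t$ with $|F_t-F_\tau|\le\gamma F_\tau$, with probability at least $9/10$, its output at time $t$ is within $\eta F_\tau$ of $F_t-F_\tau$.

The *$\epsilon$-flip number* of a stream [BJWY] is the largest $k$ for which there are times $t_0<\dots<t_k$ such that $F$ increases or decreases by a factor of at least $1+\epsilon$ from each time to the next. Call a stream, or a prefix of one, *admissible* if:

* **(A1)** $1/U\le F_t\le U$ for all $t$;
* **(A2)** $|F_t-F_{t-1}|\le\alpha'F_{t-1}$ for all $t\ge2$;
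* **(A3)** its $(\alpha/8)$-flip number is less than $\lambda$.

Here $U\ge2$, $\alpha'\ge0$, and $\lambda$ is a positive integer. We may assume $\lambda\le m$.

**Theorem 1.** *Let $\alpha,\delta\in(0,1)$ and $\eta=\alpha/(100\log_2(2/\alpha))$. Suppose $F$ has an $(\alpha/100)$-tracker with space $S_{\rm ST}$ and, for every $\gamma\in[\alpha,1/2]$, a $(\gamma,\eta)$-difference estimator with space $\gamma S_{\rm DE}$. Then there is an algorithm with space*
$$
O\!\left(\sqrt{(\alpha+\alpha')\lambda}\;\log^{3/2}\frac{2m\log_2 U}{\alpha\delta}\right)\cdot\left(S_{\rm ST}+S_{\rm DE}\right)
$$
*that has the following guarantee against every adversary. With probability at least $1-\delta$, its output is within $\alpha F_t$ of $F_t$ at every time $t$ for which $u_1,\dots,u_t$ is admissible.*

**Theorem 1 contains the main result of [ACSS]**, which is Theorem B.19 in the arXiv version of September 2022.

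* Their standing assumptions give (A1) with $U=\mathrm{poly}(n)$, where $n$ is the domain size, and (A2) with $\alpha'=O(\alpha)$. Their flip-number hypothesis is (A3).
* They assume a *toggle* difference estimator, which may be enabled up to $\lambda$ times. This is in particular a difference estimator, so we may take $S_{\rm DE}=S_{\rm TDE}(\eta,\lambda,n,m)$ in their notation.
* Their estimators succeed at all times simultaneously, which implies our guarantees for a single time.

The resulting bound is their $\tilde O(\sqrt{\alpha\lambda})\,(S_{\rm ST}+S_{\rm TDE})$. For $1/\alpha\le\mathrm{poly}(m)$, even the logarithmic factor $\log^{3/2}(m/\delta)$ is the same.

## 2. Previous work and what is new

Ben-Eliezer, Jayaram, Woodruff and Yogev [BJWY] obtained robustness with overhead $\tilde O(\lambda)$. Hassidim, Kaplan, Mansour, Matias and Stemmer [HKMMS] reduced this to $\tilde O(\sqrt\lambda)$ by protecting the random seeds with differential privacy. Woodruff and Zhou [WZ21] introduced difference estimators, which give overhead $\tilde O(\alpha\lambda)$. The theorem of [ACSS] combines the two savings, and I know of no simpler proof of it than the original. See [WZ26] for a survey of the area.

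The paper [ACSS] also has a separate application to the second frequency moment, which we do not revisit. For that function, space $\alpha^{-2}\,\mathrm{polylog}(n)$ is now known with no flip-number assumption [GLL+], improving on [GLWYZ]. Those algorithms exploit the structure of the second moment, whereas Theorem 1 is a reduction for arbitrary $F$.

The contribution of this paper is the proof, which simplifies both halves of the original.

**Probability.** The original proof uses the sparse vector technique, a private median, advanced composition, and the generalization theorem of differential privacy. From these it concludes that 80% of the copies are correct. We replace all four tools by one inequality, (3) below, and conclude that all copies are correct. The median becomes a scan through candidate values, because "no" answers cost nothing in that inequality.

**Bookkeeping.** The original algorithm has phases, an extra pool of trackers that forces resets, and a cap for each level. Its analysis counts phases and bounds the flip numbers of substreams. We use one counter with one cap. The number of uses of each level is immediate from the counter, and a single induction proves accuracy.

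**Borrowed ideas.** The binary hierarchy of differences is from [WZ21]. Pools of size about $\sqrt{\lambda/2^j}$, a hard cap, and re-enabling by cloning are from [ACSS]. Hiding the seeds with noise is from [HKMMS]. Our vote is the exponential mechanism [MT] with two outcomes. Paying only for "yes" answers is the sparse vector idea [DNRRV, HR, CL], and scanning for a quantile is a standard use of it. Inequality (4) is a change of measure of the kind used in Rényi privacy [Mir, ZW]. Comparison with a run that leaves out one sample appears in [FS, Bla]. We use no result from these papers.

## 3. The algorithm

### Parameters

Put $\rho=\alpha+2\alpha'$, and let $L\ge0$ be the least integer with $2^L\rho\ge1/16$. For $0\le j<L$ let $\gamma_j=2^{j+2}\rho$. If $L\ge1$ then $2^L\rho<1/8$. So in all cases
$$
\sum_{j<L}\gamma_j<\frac12,\qquad (L+1)\eta\le\frac{\alpha}{100}. \tag{1}
$$
The *grid* is the set of integer powers of $1+\eta$ in $[1/U,4U]$. It has $N=O(\eta^{-1}\log U)$ points. Let $\ell=\lceil2\ln(17mN/\delta)\rceil$.

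### Copies

A difference estimator can be enabled repeatedly at the cost of doubling its space. Keep a spare instance, which receives each update unmarked at the end of the round. To enable during round $t$, overwrite the working instance with the spare and feed it the marked update $u_t$.

A *copy* of a tracker or difference estimator runs $14\ell+1$ independent repetitions and outputs their median $z$. A tracker copy is *wrong* at time $t$ if $|z-F_t|>\alpha F_t/100$. A difference-estimator copy, last enabled at time $\tau<t$, is *wrong* at time $t$ if $|F_t-F_\tau|\le\gamma F_\tau$ and yet $|z-(F_t-F_\tau)|>\eta F_\tau$.

For a fixed stream and fixed enabling times, Hoeffding's inequality and a union bound over $t$ give
$$
\Pr[\text{a given copy is ever wrong}]\le m\,e^{-2(0.4)^2\cdot14\ell}\le e^{-3\ell}. \tag{2}
$$

### Pools and votes

For $0\le j\le L$, *pool $j$* consists of
$$
K_j=\left\lceil2\sqrt{k_j\ell}\,\right\rceil\quad\text{independent copies, where }k_j=2\lambda/2^j .
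$$
Pool $L$ holds trackers. Pool $j<L$ holds $(\gamma_j,\eta)$-difference estimators. Each pool has a *base* $b_j$, with $b_L=0$ throughout. A copy in pool $j$ with output $z$ has the *estimate* $x=b_j+z$ of $F_t$.

To **ask** a pool of $K$ copies a yes/no question about $x$, let each copy vote according to its own estimate. If $v$ copies vote yes, answer yes with odds
$$
\exp\big(\ell\,(2v/K-1)\big),
$$
using fresh randomness. (Odds $q$ means probability $q/(1+q)$.) A unanimous vote is overturned with probability at most $e^{-\ell}$.

### The procedure

> **Time 1.** Set $c\gets0$. The stream so far is a single update, so evaluate $F_1$ directly and let $y$ be the least grid point that is at least $F_1$. For every $i<L$, set $b_i\gets y$ and enable pool $i$. Output $y$.
>
> **Time $t\ge2$.** Feed $u_t$ to all copies. Ask pool $0$: "Is $x\notin[e^{-\alpha/3}y,\;e^{\alpha/3}y]$?" If the answer is yes, do the following.
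>
> 1. Set $c\gets c+1$. If $c=\lambda$, halt.
> 2. Let $j\le L$ be largest such that $2^j$ divides $c$.
> 3. For the grid points $g$ in increasing order, ask pool $j$: "Is $x\le g$?" Stop at the first yes and set $y\gets g$.
> 4. For every $i<j$, set $b_i\gets y$ and enable pool $i$.
>
> Output $y$.

If a search of the grid finds nothing, use the largest grid point.

A time at which the first question is answered yes is a *tick*. Its *number* is the new value of $c$, and its *level* is the $j$ of step 2. Time 1 counts as tick number $0$, of level $L$.

In every run, whatever the answers are, **pool $j$ answers yes at most $k_j$ times**. Indeed, it does so at most $\lambda/2^j$ times in step 3, and pool $0$ does so at most $\lambda$ further times. A pool with $2^j>\lambda$ is never asked anything, so we omit it. Every remaining pool has $K_j\le3\sqrt{k_j\ell}$.

## 4. Every copy stays correct

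Call a run *good* if no copy is ever wrong and no unanimous vote is overturned.

**Lemma 2.** *Against any adversary, the run is good with probability at least $1-\delta$.*

*Proof.* Fix a copy $C$ in pool $j$, and put $\theta=2\ell/K_j$, so that $k_j\theta^2\le\ell$. In this pool the odds start at $e^{-\ell}$, and each yes vote multiplies them by $e^\theta$.

Consider three games, which differ only in the factor contributed by a yes vote of $C$. In game $a\in\{0,1,2\}$ this factor is $w_a$, where
$$
w_0=1,\qquad w_1=e^\theta,\qquad w_2=2e^\theta-1 .
$$
Game 1 is the real game, and game 0 ignores $C$. The $w_a$ form an arithmetic progression. Also $w_1^2\le e^{\theta^2}w_0w_2$, which is the inequality $\ln(2e^\theta-1)\ge2\theta-\theta^2$. To check it, note that both sides vanish at $0$ and the left side has derivative $2/(2-e^{-\theta})\ge2/(1+\theta)\ge2-2\theta$.

Fix the random tapes $\omega$ of the adversary and of all copies. A run is then determined by its string $\pi$ of answers, in the same way in all three games. The probability $P_a(\pi)$ of this string in game $a$ is the product of the conditional probabilities $p_a$ of its individual answers. We claim that each answer satisfies
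$$
p_1^2\le
\begin{cases}
e^{\theta^2}p_0p_2&\text{if it is a yes from pool }j,\\
p_0p_2&\text{otherwise.}
\end{cases}\tag{3}
$$
If another pool was asked, or if $C$ voted no, then $p_0=p_1=p_2$. Otherwise the odds in game $a$ are $qw_a$, for some $q>0$ that does not depend on $a$. Hence
$$
p_a=\frac1{1+qw_a}\ \text{ for a no},\qquad p_a=\frac{qw_a}{1+qw_a}\ \text{ for a yes}.
$$
The denominators form an arithmetic progression, so $(1+qw_1)^2\ge(1+qw_0)(1+qw_2)$. Together with $w_1^2\le e^{\theta^2}w_0w_2$, this proves (3).

Multiply (3) along $\pi$. Pool $j$ answers yes at most $k_j$ times, so $P_1(\pi)^2\le e^\ell P_0(\pi)P_2(\pi)$. For any event $E$, Cauchy–Schwarz now gives
$$
\Pr\nolimits_1[E]\le e^{\ell/2}\;\mathbb E_\omega\!\!\sum_{\pi:\,(\omega,\pi)\in E}\!\!\sqrt{P_0(\pi)P_2(\pi)}
\;\le\; e^{\ell/2}\sqrt{\Pr\nolimits_0[E]\,\Pr\nolimits_2[E]}
\;\le\; e^{\ell/2}\sqrt{\Pr\nolimits_0[E]}. \tag{4}
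$$

Let $E$ be the event that $C$ is ever wrong. In game 0 the tape of $C$ influences no answer, so it is independent of the stream and the enabling times. Conditioning on these and applying (2) gives $\Pr_0[E]\le e^{-3\ell}$. By (4), $\Pr_1[E]\le e^{-\ell}$.

There are at most $\sum_j3\sqrt{k_j\ell}\le15\sqrt{m\ell}$ copies and at most $2mN$ questions. So the run fails to be good with probability at most
$$
\big(15\sqrt{m\ell}+2mN\big)e^{-\ell}\le17mNe^{-\ell/2}\le\delta. \qquad\blacksquare
$$

## 5. Good runs are accurate

The rest of the proof is deterministic. For $a,b>0$, write $d(a,b)=|\ln(a/b)|$. This is a metric, and for $0\le h<1$,
$$
d(a,b)\le h\ \Rightarrow\ |a-b|\le2hb,\qquad\quad |a-b|\le hb\ \Rightarrow\ d(a,b)\le\frac h{1-h}. \tag{5}
$$
Define error bounds $\epsilon_L\le\dots\le\epsilon_0$ by
$$
\epsilon_L=\alpha/100,\qquad \epsilon_j=e^{\gamma_j/2}(\epsilon_{j+1}+3\eta).
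$$
By (1),
$$
\epsilon_0+2\eta\le e^{1/4}\big(\epsilon_L+3(L+1)\eta\big)\le e^{1/4}\cdot\frac{4\alpha}{100}<\frac\alpha{13}. \tag{6}
$$

**Lemma 3.** *In a good run, if $u_1,\dots,u_t$ is admissible, then the algorithm does not halt by time $t$, and its output at time $t$ is within $\alpha F_t$ of $F_t$.*

*Proof.* We prove the lemma together with the following statements, by induction on $t$.

* **(a)** If $t\ge2$, then after $u_t$ is fed, every estimate $x$ in pool $j$ satisfies $|x-F_t|\le\epsilon_jF_t$.
* **(b)** Let $t\ge2$, and let $s$ be the last tick before $t$. If $t$ is not a tick, then $d(F_t,F_s)\le\alpha/2$. If $t$ is a tick, then $d(F_t,F_s)>\alpha/6$.
* **(c)** If $t$ is a tick of level $j$, then the new $y$ satisfies $|y-F_t|\le(\epsilon_j+2\eta)F_t$.

At time 1 the only error is rounding, which is at most $\eta F_1$. Now let $t\ge2$.

*Proof of (a).* For $j=L$, this just says that no tracker copy is wrong. Let $j<L$. Then $L\ge1$, so $\alpha'<1/2$.

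Pool $j$ is enabled exactly at the ticks whose number is divisible by $2^{j+1}$. Let $\tau<t$ be the last of these. The ticks cut $[\tau,t]$ into at most $2^{j+1}$ intervals, each starting at a tick and having no tick in its interior. Measured in $d$, the value of $F$ moves by at most $\alpha/2$ before the last step of such an interval, by (b). It moves by at most $2\alpha'$ in the last step, by (A2) and (5). Therefore
$$
d(F_t,F_\tau)\le2^{j+1}\rho=\gamma_j/2 .
$$
By (5), $|F_t-F_\tau|\le\gamma_jF_\tau$. No copy is wrong, so every output $z$ in pool $j$ is within $\eta F_\tau$ of $F_t-F_\tau$. The base $b_j$ was set at time $\tau$, a tick of level greater than $j$. By (c), it is within $(\epsilon_{j+1}+2\eta)F_\tau$ of $F_\tau$. Adding the two errors,
$$
|b_j+z-F_t|\le(\epsilon_{j+1}+3\eta)F_\tau\le\epsilon_jF_t .
$$

*Proof of (b).* The current $y$ was set at time $s$. By (a), (c), (5) and (6), we have $d(y,F_s)\le\alpha/12$, and every estimate $x$ in pool $0$ has $d(x,F_t)\le\alpha/12$. So $d(x,y)$ is within $\alpha/6$ of $d(F_t,F_s)$. In a good run, the answer agrees with at least one vote. Thus a no gives $d(F_t,F_s)\le\alpha/3+\alpha/6$, and a yes gives $d(F_t,F_s)>\alpha/3-\alpha/6$.

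*No halting.* By (b), $F$ changes by a factor greater than $e^{\alpha/6}>1+\alpha/8$ from each tick to the next. So $c$ is at most the flip number, which is less than $\lambda$ by (A3).

*Proof of (c).* By (a), the vote in step 3 is a unanimous no when $g<(1-\epsilon_j)F_t$ and a unanimous yes when $g\ge(1+\epsilon_j)F_t$. By (A1), the grid has a point between $(1+\epsilon_j)F_t$ and $(1+\eta)(1+\epsilon_j)F_t$. Hence the scan stops with
$$
(1-\epsilon_j)F_t\le y\le(1+\eta)(1+\epsilon_j)F_t\le(1+\epsilon_j+2\eta)F_t .
$$

*The output.* At a tick, (c) and (6) give $|y-F_t|\le\alpha F_t$. At any other time, some estimate $x$ in pool $0$ has $d(y,x)\le\alpha/3$. Then $d(y,F_t)\le\alpha/3+\alpha/12<\alpha/2$, and (5) gives $|y-F_t|\le\alpha F_t$. $\blacksquare$

## 6. Proof of Theorem 1

Lemmas 2 and 3 give correctness. It remains to count the space.

Pool $j$ stores $O(K_j\ell)=O(\ell^{3/2}\sqrt{\lambda/2^j})$ instances of its estimator. The counter, and the values $y$ and $b_j$ stored as grid indices, add $O(\ell)$ bits per pool, which this bound absorbs. The total space is therefore
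$$
O\big(\ell^{3/2}\sqrt\lambda\big)\cdot\Big(2^{-L/2}S_{\rm ST}+\sum_{j<L}2^{-j/2}\gamma_j\,S_{\rm DE}\Big).
$$
By the choice of $L$, we have $2^{-L/2}\le4\sqrt\rho$. If $L\ge1$, then also
$$
\sum_{j<L}2^{-j/2}\gamma_j=4\rho\sum_{j<L}2^{j/2}=O\big(\rho\,2^{L/2}\big)=O(\sqrt\rho).
$$
So the space is $O(\sqrt{\rho\lambda}\;\ell^{3/2})\,(S_{\rm ST}+S_{\rm DE})$. Since $\rho=\alpha+2\alpha'$ and $\ell=O\big(\log\frac{2m\log_2U}{\alpha\delta}\big)$, this is the claimed bound. $\blacksquare$

**Remark.** If we simply set $L=0$, the two lemmas use neither (A2) nor difference estimators. The same argument then proves the $\tilde O(\sqrt\lambda)\,S_{\rm ST}$ bound of [HKMMS] for streams satisfying (A1) and (A3).
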